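\documentclass[11pt, reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,bm,enumitem}
\usepackage[margin=3.2cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\newcommand{\I}{\mathcal{I}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Pow}{\mathcal{P}}
\newcommand{\Fin}{\mathrm{Fin}}
\newcommand{\Ha}{\mathsf{H}_{\bm a}}
\newcommand{\fa}{f_{\bm a}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Exh}{Exh}

\subjclass[2020]{Primary: 54H11, 03E15; Secondary: 22A05, 40A35}
\keywords{Polishable subgroups; characterized subgroups; analytic $P$-ideals; lacunary interpolation}

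\begin{document}

\title[Polishability of characterized subgroups]{A short proof of the Polishability criterion for ideal characterized subgroups of the circle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent
An ideal $\I$ on $\omega$ and an integer sequence $\bm a$ determine the subgroup
$$
\Ha(\I)=\{x\in\T:\I\text{-}\lim\nolimits_n a_nx=0\}
$$
of the circle. By a theorem of Leonetti, the ideals for which all these subgroups are Polishable are exactly the analytic $P$-ideals. We give a short proof, which rests on writing the group of $\I$-null sequences as a sum of two subgroups in two different ways.

The proof also shows that one subgroup decides the matter: whenever $a_{n+1}/a_n\to\infty$, the Polishability of $\Ha(\I)$ alone forces $\I$ to be an analytic $P$-ideal.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

This note concerns subgroups of $\T:=\mathbb R/\mathbb Z$ defined by convergence along an ideal. By an \emph{ideal} we mean a family $\I\subsetneq\Pow(\omega)$ which is closed under subsets and finite unions and includes the family $\Fin$ of finite sets. It is a \emph{$P$-ideal} if, given $A_0,A_1,\ldots\in\I$, some $B\in\I$ contains all but finitely many elements of each $A_k$. It is \emph{analytic} if it is so as a subset of the Cantor space $\Pow(\omega)$. We identify $m\in\omega$ with $\{0,\ldots,m-1\}$.

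Let $\|x\|$ be the distance from $x\in\T$ to $0$. The sequences which are $\I$-convergent to $0$ form the group
$$
c_0(\I):=\bigl\{\bm z\in\T^\omega:\{n:\|z_n\|\ge\varepsilon\}\in\I\text{ for all }\varepsilon>0\bigr\},
$$
which contains the group $c_0:=c_0(\Fin)$ of null sequences. Each $\bm a\in\mathbb Z^\omega$ gives a continuous homomorphism
$$
\fa:\T\to\T^\omega,\qquad \fa(x):=(a_nx:n\in\omega).
$$

\begin{definition}
The \emph{$\I$-characterized} subgroups of $\T$ are those of the form
$$
\Ha(\I):=\fa^{-1}[c_0(\I)],\qquad \bm a\in\mathbb Z^\omega.
$$
\end{definition}

\subsection{Literature}
The Polishability of the groups $\Ha(\Fin)$ is due to B\'ir\'o \cite{Biro}. Filip\'ow, Kwela, Leonetti and Tryba pointed out a gap in earlier extensions of this fact to other ideals, and asked whether it holds for all analytic $P$-ideals \cite[Remark 2.16 and Question 2.17]{FKLT}. Leonetti \cite[Theorem 2.11]{Leo} proved that it holds for these ideals and for no others. Related Polishable subgroups of $\mathbb R$ are studied by Hu and Solecki \cite{HS}.

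The positive direction in \cite{Leo} starts from Solecki's submeasure representation of $\I$, and checks that convergence in submeasure is a Polish group topology on $c_0(\I)$. The converse has two cases. Non-analytic ideals are handled by a Wadge reduction. Analytic ideals without the $P$-property are reduced to the ideal $\Fin\otimes\emptyset$, through Solecki's dichotomy \cite[Theorem 2.1]{Sol} and a transfer theorem for the Rudin--Blass order \cite[Theorem 2.6]{FKLT}. For that ideal a doubly indexed sequence is constructed, its subgroup is computed, and Polishability is refuted by a category argument and an uncountable separated family.

\subsection{Objectives and Plan}
Our aim is to derive both directions from the fact that sums, images and preimages of Polishable subgroups are Polishable. We apply it to the following identities:
\begin{enumerate}[label={\rm(\alph*)}]
\item if $\I$ is a $P$-ideal, then $c_0(\I)=E+c_0$, where $E$ consists of the sequences in $\mathbb Q/\mathbb Z$ with support in $\I$;
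\item if $a_{n+1}/a_n\to\infty$, then $c_0(\I)=\fa[\Ha(\I)]+c_0$ for every ideal $\I$.
\end{enumerate}
By (a), the positive direction needs only the metric which measures the set where two sequences differ. By (b), Polishability passes from $\Ha(\I)$ to $c_0(\I)$, and from there to $\I$ itself. Thus the converse requires no case distinction, no dichotomy for ideals, and no construction of a non-Polishable group.

The ingredients have earlier sources, although we include their proofs. Identity (a) is a rational version of the usual decomposition of statistically and ideal convergent sequences \cite{Con,KSW}. The metric on $E$ imitates Solecki's metric on $\I$ \cite{Sol}. The interpolation property behind (b) was used in \cite[Section 2.2]{FKLT} to detect the $P$-property by comparing $\I$- and $\I^\star$-convergence. That result, which does not concern Polishability, is the closest precedent for our converse. The permanence properties of Polishable subgroups are standard, see \cite[Section 4]{Lup}, and the step from $c_0(\I)$ to $\Ha(\I)$ is the same as in \cite{Leo}. Finally, that Polishable ideals are $P$-ideals is the easy part of \cite[Theorem 3.1]{Sol}; the comparison of topologies which we use for it appears in \cite[Section 2.c]{Kan}. What we add is the use of (a) and (b) to transfer Polishability.

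The results are stated in Section \ref{sec:main}, illustrated in Section \ref{sec:examples}, and proved in Section \ref{sec:proofs}. Section \ref{sec:open} contains a question.

\section{Main results}\label{sec:main}

\subsection{Polishable subgroups and submeasures}
All groups below are abelian.

\begin{definition}
A subgroup of a Polish group is \emph{Polishable} if its relative Borel structure is generated by some Polish group topology.
\end{definition}

We take three textbook facts for granted. Finite products, closed subgroups, and quotients by closed subgroups of Polish groups are Polish \cite[Section 1.2]{BK}. Borel homomorphisms between Polish groups are continuous \cite[Theorem 9.10]{Kec}. Continuous injections between Polish spaces send Borel sets to Borel sets \cite[Theorem 15.1]{Kec}. They have the following familiar consequences:
\begin{enumerate}[label={\rm(P\arabic*)}]
\item\label{P1} A subgroup is Polishable if and only if it has a Polish group topology finer than the relative one, if and only if it is the image of a Polish group $P$ under a continuous homomorphism $\pi$. In the last case the topology is that of $P/\ker\pi$.
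\item\label{P2} Two comparable Polish group topologies on the same group are equal.
\end{enumerate}
For example, $c_0$ is a Polishable subgroup of $\T^\omega$, being complete and separable in the supremum metric.

By a \emph{finite lscsm} we mean a monotone, subadditive, lower semicontinuous function $\varphi:\Pow(\omega)\to[0,\infty)$ with $\varphi(\emptyset)=0$. Our only other external input is the standard representation theorem below. It is the starting point of the positive direction here as in \cite{Leo}, and it plays no role in our converse.

\begin{theorem}[Solecki {\cite[Theorem 3.1]{Sol}}]\label{thm:sol}
Every analytic $P$-ideal has the form
$$
\Exh(\varphi):=\{A\subseteq\omega:\lim\nolimits_m\varphi(A\setminus m)=0\}
$$
for some finite lscsm $\varphi$.
\end{theorem}

\subsection{Polishable characterized subgroups}
The equivalence of the first three conditions below is Leonetti's theorem \cite[Theorem 2.11]{Leo}. The fourth is a by-product of our proof.

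\begin{theorem}\label{thm:main}
For every ideal $\I$ on $\omega$, the following conditions are equivalent\textup{:}
\begin{enumerate}[label={\rm(\roman*)}]
\item\label{i} $\I$ is an analytic $P$-ideal\textup{;}
\item\label{ii} $c_0(\I)$ is a Polishable subgroup of $\T^\omega$\textup{;}
\item\label{iii} $\Ha(\I)$ is Polishable for every $\bm a\in\mathbb Z^\omega$\textup{;}
\item\label{iv} $\Ha(\I)$ is Polishable for some sequence $\bm a$ of positive integers with $a_{n+1}/a_n\to\infty$\textup{.}
\end{enumerate}
\end{theorem}

The explicit metric found in \cite{Leo} is not needed for Theorem \ref{thm:main}. We recover it afterwards by computing a quotient norm.

\begin{proposition}\label{prop:metric}
Let $\I=\Exh(\varphi)$ be an analytic $P$-ideal, where $\varphi$ is a finite lscsm, and put
$$
p_\varphi(\bm z):=\inf\bigl\{\varepsilon>0:\varphi(\{n:\|z_n\|\ge\varepsilon\})\le\varepsilon\bigr\}.
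$$
For every $\bm a\in\mathbb Z^\omega$, the Polish group topology of $\Ha(\I)$ is induced by the invariant metric
$$
d_{\varphi,\bm a}(x,y):=\|x-y\|+p_\varphi(\fa(x-y)).
$$
\end{proposition}

\section{Examples and Applications}\label{sec:examples}

\begin{example}[Factorials]
By Theorem \ref{thm:main}, the group $\mathsf H_{(n!)}(\I)$ is Polishable if and only if $\I$ is an analytic $P$-ideal. Hence the factorials witness the failure of \ref{iii} for all the remaining ideals at once.
\end{example}

\begin{example}[Powers]\label{ex:powers}
The growth condition in \ref{iv} cannot be relaxed to $a_{n+1}/a_n\ge b$, however large the integer $b\ge2$ is. Adapting an example from \cite[Section 3.1]{Leo}, take a non-analytic ideal $\J$ on the odd numbers and set
$$
\I:=\{A\subseteq\omega:A\cap2\omega\in\Fin\text{ and }A\setminus2\omega\in\J\}.
$$
If $x\in\mathsf H_{(b^n)}(\I)$, then $b^{2n}x\to0$, and multiplication by $b$ gives $b^{2n+1}x\to0$. So $\mathsf H_{(b^n)}(\I)=\mathsf H_{(b^n)}(\Fin)$ is Polishable, although $\I$ is not analytic.
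\end{example}

\section{Proofs of Results from Section \ref{sec:main}}\label{sec:proofs}

\begin{lemma}\label{lem}
Let $f:X\to Y$ be a continuous homomorphism of Polish groups, and let $H\le X$ and $K\le Y$ be Polishable. Then $f[H]+K$ and $f^{-1}[K]$ are Polishable.
\end{lemma}

\begin{proof}
Give $H$ and $K$ their finer Polish group topologies. The first group is the image of $H\times K$ under $(x,y)\mapsto f(x)+y$. The second is the image of the closed subgroup $\{(x,y)\in X\times K:f(x)=y\}$ under $(x,y)\mapsto x$. Now apply \ref{P1}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
\ref{i} $\implies$ \ref{ii}.
Write $\I=\Exh(\varphi)$ by Theorem \ref{thm:sol}. Adding $\sum_{n\in A}2^{-n}$ to $\varphi(A)$ does not change $\Exh(\varphi)$, so we may assume that $\varphi$ is positive on singletons. Put $D:=\mathbb Q/\mathbb Z$ and $\supp\bm u:=\{n:u_n\ne0\}$. Then
$$
\rho(\bm u,\bm w):=\varphi(\supp(\bm u-\bm w))
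$$
is an invariant metric on the group $D^\omega$. Since $\rho(\bm u,\bm w)<\varphi(\{n\})$ forces $u_n=w_n$, its topology is finer than the one inherited from $\T^\omega$. For the same reason, a Cauchy sequence $(\bm u^k)$ is eventually constant in each coordinate. If $\bm u$ is its coordinatewise limit, lower semicontinuity gives $\rho(\bm u^k,\bm u)\le\liminf_\ell\rho(\bm u^k,\bm u^\ell)$, which tends to $0$ as $k\to\infty$. Thus $\rho$ is complete.

The distance from $\bm u\in D^\omega$ to the countable subgroup of finitely supported sequences is $\lim_m\varphi((\supp\bm u)\setminus m)$. Hence the closure of that subgroup is
$$
E:=\{\bm u\in D^\omega:\supp\bm u\in\I\},
$$
and $(E,\rho)$ is a Polish group. By Lemma \ref{lem}, it suffices to check that
\begin{equation}\label{eq:a}
c_0(\I)=E+c_0.
\end{equation}
Both summands lie in $c_0(\I)$. Conversely, given $\bm z\in c_0(\I)$, the $P$-property yields $B\in\I$ which contains each set $\{n:\|z_n\|\ge2^{-k}\}$ up to finitely many elements. For $n\in B$ choose $u_n\in D$ with $\|z_n-u_n\|<2^{-n}$, and for $n\notin B$ let $u_n:=0$. Then $\bm u\in E$ and $\bm z-\bm u\in c_0$.

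\medskip

\ref{ii} $\implies$ \ref{iii}. Apply Lemma \ref{lem} to $\Ha(\I)=\fa^{-1}[c_0(\I)]$.

\medskip

\ref{iii} $\implies$ \ref{iv}. Take $a_n:=n!$.

\medskip

\ref{iv} $\implies$ \ref{ii}.
By Lemma \ref{lem}, it suffices to check that
\begin{equation}\label{eq:b}
c_0(\I)=\fa[\Ha(\I)]+c_0.
\end{equation}
Again both summands lie in $c_0(\I)$. Conversely, let $\bm z\in c_0(\I)$. Multiplication by $a_n$ maps $[0,1/a_n)$ onto $\T$, so we can choose recursively reals $t_n\in[0,1/a_n)$ such that $a_n(t_0+\cdots+t_n)=z_n$ in $\T$. Since eventually $a_{k+1}\ge2a_k$, the series $x:=\sum_kt_k$ converges, and for large $n$ we have
$$
\|a_nx-z_n\|\le\sum_{k>n}\frac{a_n}{a_k}\le\frac{2a_n}{a_{n+1}}.
$$
Thus $\bm z-\fa(x)\in c_0$. In particular $\fa(x)\in c_0(\I)$, that is, $x\in\Ha(\I)$. This proves \eqref{eq:b}.

\medskip

\ref{ii} $\implies$ \ref{i}.
Regard $\Pow(\omega)$ as a compact group under symmetric difference. The map $A\mapsto\frac12\mathbf 1_A$ is a continuous homomorphism $\Pow(\omega)\to\T^\omega$, and the preimage of $c_0(\I)$ is $\I$. By Lemma \ref{lem}, $\I$ has a Polish group topology $\tau$ finer than the Cantor topology. In particular, $\I$ is analytic. For each $C\in\I$, the subgroup $\Pow(C)$ is compact in the Cantor topology, hence $\tau$-closed. So the two topologies agree on $\Pow(C)$, by \ref{P2}.

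Fix a complete metric $d$ for $\tau$, and let $A_0,A_1,\ldots\in\I$. Start with $B_0:=\emptyset$. Given $B_k\in\I$, the sets $B_k\cup(A_k\setminus m)$ converge to $B_k$ in $\Pow(B_k\cup A_k)$ as $m\to\infty$, hence also in $\tau$. Let $B_{k+1}$ be one of them with $d(B_k,B_{k+1})<2^{-k}$. Then $(B_k)$ has a $\tau$-limit $B\in\I$. This is also its limit in the Cantor topology, so $B=\bigcup_kB_k$. Therefore each $A_k\setminus B$ is finite, and $\I$ is a $P$-ideal.
\end{proof}

\medskip

\begin{proof}[Proof of Proposition \ref{prop:metric}]
With $E$ as above, consider on $E\times c_0$ the symmetric subadditive function
$$
N(\bm u,\bm v):=\max\{\varphi(\supp\bm u),\ \sup\nolimits_n\|v_n\|\}.
$$
We claim that, for every $\bm z\in c_0(\I)$,
\begin{equation}\label{eq:quot}
p_\varphi(\bm z)=\inf\{N(\bm u,\bm v):\bm u\in E,\ \bm v\in c_0,\ \bm u+\bm v=\bm z\}.
\end{equation}
Fix $\varepsilon>0$ and let $S:=\{n:\|z_n\|\ge\varepsilon\}$. If $\bm z=\bm u+\bm v$ with $N(\bm u,\bm v)<\varepsilon$, then $S\subseteq\supp\bm u$, whence $p_\varphi(\bm z)\le\varepsilon$. Conversely, suppose that $\varphi(S)\le\varepsilon$, and write $\bm z=\bm u+\bm v$ by \eqref{eq:a}. Given $m$, obtain $\bm u'\in E$ from $\bm u$ by changing the coordinates $n<m$ as follows: $u'_n:=0$ if $n\notin S$, and $u'_n\in D$ is within $\varepsilon$ of $z_n$ if $n\in S$. Then
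$$
N(\bm u',\bm z-\bm u')\le\varepsilon+\varphi((\supp\bm u)\setminus m)+\sup\nolimits_{n\ge m}\|v_n\|,
$$
and the right side tends to $\varepsilon$ as $m\to\infty$. This proves \eqref{eq:quot}. In particular, $p_\varphi$ is subadditive on $c_0(\I)$, and $d_{\varphi,\bm a}$ is an invariant metric.

Suppose that $\varphi$ is positive on singletons. Then $N$ induces the Polish topology of $E\times c_0$, so by \eqref{eq:quot} $p_\varphi$ induces the Polish topology of its quotient $c_0(\I)$. The proof of Lemma \ref{lem} identifies $\Ha(\I)$ with a closed subgroup of $\T\times c_0(\I)$ through $x\mapsto(x,\fa(x))$. The sum metric pulls back to $d_{\varphi,\bm a}$, as required.

In general, let $\psi(A):=\varphi(A)+\sum_{n\in A}2^{-n}$. We have $d_{\varphi,\bm a}(x_k,0)\to0$ exactly when $\|x_k\|\to0$ and $\varphi(\{n:\|a_nx_k\|\ge\varepsilon\})\to0$ for each $\varepsilon>0$. If $\|x_k\|\to0$, these sets tend to $\emptyset$ in $\Pow(\omega)$, so $\psi-\varphi$ tends to $0$ on them. Hence $d_{\varphi,\bm a}$ and $d_{\psi,\bm a}$ induce the same topology, and the previous case applies to $\psi$.
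\end{proof}

\section{Open Questions}\label{sec:open}

Call $\bm a\in\mathbb Z^\omega$ a \emph{test sequence} if $\Ha(\I)$ is Polishable only when $\I$ is an analytic $P$-ideal. By Theorem \ref{thm:main}, positive sequences with $a_{n+1}/a_n\to\infty$ are test sequences, while by Example \ref{ex:powers} the sequences $(b^n)$ are not.

\begin{question}
Is there an arithmetic description of the test sequences?
\end{question}

\end{document}
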